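# A hamiltonian Lie algebroid for the vacuum Einstein constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blohmann, Schiavina and Weinstein realized the brackets of the Einstein constraints in a Lie–Rinehart algebra that has nilpotent base variables, is not locally free, and is not hamiltonian. We realize the same brackets in a genuine Lie algebroid over the phase space extended by one scalar field. After adding a symmetric tensor field, the algebroid becomes hamiltonian, and the zero locus of its momentum section is exactly the preimage of the vacuum constraint set. We also prove that, for local constructions, the phase space must be extended, and that a hamiltonian structure must modify both the canonical 2-form and the constraint functions.

## 1. Introduction

### 1.1 Setting

Let $\Sigma$ be a closed manifold of dimension $d\ge3$. Let $P$ be the space of pairs $(h,\pi)$, where $h$ is a riemannian metric and $\pi$ is a symmetric contravariant 2-tensor density. It carries the weak symplectic form $\omega=\delta\int\pi^{ij}\delta h_{ij}$. Our conventions are $\iota_{\mathsf X_G}\omega=\delta G$ and $\{G,G'\}=\mathsf X_GG'$. Thus
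$$\mathsf X_Gh=-\delta G/\delta\pi,\qquad \mathsf X_G\pi=\delta G/\delta h,\qquad [\mathsf X_G,\mathsf X_{G'}]=\mathsf X_{\{G,G'\}}.$$

The constraint densities $\mathbf H=(\mathcal C,\mathcal M)$ are
$$\mathcal C=\frac1{\mathrm{vol}_h}\Big(\pi^{ij}\pi_{ij}-\frac{(\operatorname{tr}_h\pi)^2}{d-1}\Big)-\mathrm{Scal}(h)\,\mathrm{vol}_h,\qquad \mathcal M_i=-2h_{ij}\nabla_k\pi^{jk}.$$
The constraint set is $C=\{\mathbf H=0\}$. For $a=(N,X)$ in $\mathcal V=C^\infty(\Sigma)\oplus\mathfrak X(\Sigma)$, put $H(a)=\int(N\mathcal C+X^i\mathcal M_i)$ and $\mathsf X_a=\mathsf X_{H(a)}$.

We use two classical facts [DW]. The first is that $\{H(a),H(b)\}=H([a,b]_h)$, where
$$[(N,X),(M,Y)]_h=\big(XM-YN,\ [X,Y]+N\nabla M-M\nabla N\big).\tag{1}$$
The second is that
$$\mathsf X_{(N,X)}h=N\kappa-L_Xh,\qquad \mathsf X_{(0,X)}\pi=-L_X\pi,\qquad\text{where }\kappa=-\partial\mathcal C/\partial\pi.\tag{2}$$

All our manifolds are open subsets of Fréchet spaces. *Local* means given by a differential operator of finite order on $\Sigma$, possibly nonlinear.

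**Definition.** Let $F$ be a Fréchet space, let $B=P\times F$, and let $\mathrm{pr}:B\to P$ be the projection. An *Einstein algebroid* is a Lie algebroid structure on the trivial bundle $B\times\mathcal V$, with anchor $\rho$, such that:

* **(E1)** The bracket of sections $a,b:B\to\mathcal V$ is $[\![a,b]\!]=[a,b]_h+\rho(a)b-\rho(b)a$. In particular, constant sections have the brackets of the constraints.
* **(E2)** Along $P\times\{0\}$, the $P$-component of the anchor is $\rho_0(a)=\mathsf X_a+V(a,\mathbf H)$. Here $V$ is a bilinear differential operator whose coefficients are local in $(h,\pi)$.

Condition (E2) says that the anchor is the Einstein evolution modulo the constraints. As usual, the Lie algebroid axioms include $\rho[\![a,b]\!]=[\rho a,\rho b]$.

Let $\Omega$ be a closed 2-form on $B$, let $D$ be a connection on $B\times\mathcal V$, and let $\mu$ be a section of the dual bundle. Put $\gamma(a)=\iota_{\rho a}\Omega$. Following [BW], the algebroid is *hamiltonian*, with momentum section $\mu$, if for all sections $a,b$ and vector fields $w,w'$:

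* **(H1)** $\delta(\gamma(a))(w,w')=\gamma(D_wa)(w')-\gamma(D_{w'}a)(w)$;
* **(H2)** $\gamma(a)=\delta(\mu(a))-\mu(Da)$;
* **(H3)** $\rho(a)\mu(b)-\rho(b)\mu(a)-\mu([\![a,b]\!])=-\Omega(\rho a,\rho b)$.

### 1.2 Previous results

Blohmann, Fernandes and Weinstein [BFW] realized (1) in a Lie algebroid over a space of paths of metrics. Hamiltonian Lie algebroids were introduced in [BW] with the aim of exhibiting $C$ as the zero locus of a momentum section. That paper leaves open the problem of finding a compatible presymplectic structure.

Blohmann, Schiavina and Weinstein [BSW, Theorem 4.2] reduced the base to $P$ extended by $d+1$ nilpotent field components. Their Lie–Rinehart algebra does not come from a vector bundle, and it is not hamiltonian for $\mathrm{pr}^*\omega$ [BSW, Remarks 4.3 and 4.4]. They also show that several particular attempts to work over $P$ itself fail. See [BDS] for a later discussion of the off-shell problem.

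Very recently, Hrytseniak, Mrini, Riello and Schiavina [HMRS] obtained a hamiltonian Lie algebroid for *null* hypersurfaces. There the relevant diffeomorphisms preserve the hypersurface, and, as they point out, the obstruction of the spacelike case is absent.

In the physics literature, Isham and Kuchař [IK] and Kuchař and Torre [KT] obtained true Lie algebras of constraints by adding a gaussian reference fluid; see also [GT]. The zero set of their generators describes gravity coupled to the fluid, so the vacuum has to be imposed separately. The commuting constraints of Brown and Kuchař [BK] live on $P$. They are quadratic in $\mathbf H$, or square roots of such expressions, so their hamiltonian vector fields vanish or are undefined on $C$.

### 1.3 New results

For $\tau\in C^\infty(\Sigma)$ put
$$v=\nabla\tau,\quad W=\sqrt{1+|v|_h^2},\quad q=h+d\tau\otimes d\tau,$$
$$\mathcal H=W\mathcal C-v^i\mathcal M_i,\qquad J=\mathcal M-\mathcal H\,d\tau .$$

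**Theorem A (one scalar field suffices).** *There is an Einstein algebroid over $B_1=P\times C^\infty(\Sigma)$ whose anchor, for $a=(N,X)$, is*
$$\begin{aligned}
\rho(a)h&=\mathsf X_ah,\\
\rho(a)\pi^{ij}&=\mathsf X_a\pi^{ij}+\frac N{2W}\Big(v^i\mathcal M^j+v^j\mathcal M^i-\frac{\mathcal C}{W}v^iv^j\Big),\\
\rho(a)\tau&=-NW-X\tau .
\end{aligned}\tag{3}$$
*It is isomorphic to an action algebroid of $C^\infty(\Sigma)\rtimes\mathfrak X(\Sigma)$. For a suitable connection, $\Omega=\mathrm{pr}^*\omega$ and $\mu=H$ satisfy (H2) and (H3).*

This gives the conclusion of [BSW, Theorem 4.2] with a trivial vector bundle, no nilpotents, and one auxiliary field component instead of $d+1$.

**Theorem B (hamiltonian structure).** *Let $F=C^\infty(\Sigma)\times\Gamma(S^2T\Sigma)$, with points $(\tau,S)$. Formulas (3), together with*
$$\rho(N,X)S=-\frac NW\,q^{-1}-L_{X+Nv/W}\,S,$$
*define an Einstein algebroid over $B=P\times F$. It is hamiltonian, with a flat connection, for*
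$$\Omega=\mathrm{pr}^*\omega+\delta\!\int S^{ij}J_j\,\partial_i\delta\tau,\qquad \mu(N,X)=H(N,X)+\int S^{ij}J_j\,\partial_i(NW+X\tau).$$
*Moreover,*
$$\mu^{-1}(0)=C\times F .$$
*More precisely, the densities defining $\mu$ and the densities $\mathbf H$ are related by mutually inverse linear differential operators. On $\{S=0\}$ we have $\mu=H$. The forms $\Omega$ and $\mathrm{pr}^*\omega$ have the same pullback to $\{S=0\}$, to $C\times F$, and to every slice $P\times\{(\tau,S)\}$.*

Theorem B provides the structure sought in [BFW, BW, BSW], with finitely many auxiliary fields.

Call a connection *local* if, for constant $a,b$, the restriction of $D_{\rho a}b$ to $P\times\{0\}$ is local in $(h,\pi,a,b)$. The connections in Theorems A and B are local.

**Theorem C (obstructions).** *Consider any Einstein algebroid over any $P\times F$.*

1. *$F\neq0$. Hence the number of auxiliary fields in Theorem A is minimal.*
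2. *If $\Omega=\mathrm{pr}^*\omega$, then (H1) fails for every connection.*
3. *If $\mu=H$, then (H1)–(H3) cannot all hold, for any $\Omega$ and any local connection.*

The density $\mathcal H$ and the commutation relation in Lemma 3 come from the reference-fluid literature [KT, GT]. We include a direct proof of the form we need. The new ingredients are the identification with (1) as an algebroid bracket, the field $S$, which eliminates the fluid's independent momentum, and the obstruction theory.

## 2. Two identities for momentum sections

Given a connection, define the antisymmetric tensor
$$T(a,b)=[\![a,b]\!]+D_{\rho b}a-D_{\rho a}b .$$
Up to sign, this is the torsion used in [BW].

**Lemma 1.** *Assume (H2). Then (H3) is equivalent to*
$$\rho(a)\mu(b)=\mu\big([\![a,b]\!]+D_{\rho b}a\big).\tag{4}$$
*If (H1)–(H3) hold, then*
$$\sum_{\rm cyc}\mu\big(T(T(a,b),c)\big)=0.\tag{5}$$

*Proof.* By (H2), $\Omega(\rho a,\rho b)=\rho(b)\mu(a)-\mu(D_{\rho b}a)$. Substituting this in (H3) gives (4), and conversely.

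Put $\beta(a,b)=\mu(T(a,b))$. By (4) and (H2), $\beta(a,b)=\gamma(b)(\rho a)$. By (H3), $\beta$ is the algebroid differential of $\mu$. It is therefore closed:
$$\sum_{\rm cyc}\rho(a)\beta(b,c)=\sum_{\rm cyc}\beta([\![a,b]\!],c).$$
Condition (H1) for the section $c$ and the vector fields $\rho a,\rho b$ reads
$$\rho(a)\beta(b,c)-\rho(b)\beta(a,c)-\beta([\![a,b]\!],c)-\beta(b,D_{\rho a}c)+\beta(a,D_{\rho b}c)=0 .$$
Summing cyclically and using closedness gives $\sum_{\rm cyc}\beta(T(a,b),c)=0$. ∎

## 3. Proof of Theorem A

Let $\mathfrak g=C^\infty(\Sigma)\rtimes\mathfrak X(\Sigma)$, with bracket $[(f,Y),(g,Z)]=(Yg-Zf,[Y,Z])$. Put $u=(W,-v)\in\mathcal V$. For $\eta=(f,Y)\in\mathfrak g$ define the section
$$\hat\eta=fu+(0,Y).$$
The map $\eta\mapsto\hat\eta$ is a bundle isomorphism $B_1\times\mathfrak g\to B_1\times\mathcal V$, with inverse
$$f=N/W,\qquad Y=X+Nv/W.\tag{6}$$
As motivation, think of $\tau$ as the restriction to $\Sigma$ of a gaussian time function. Then $u$ consists of the lapse and shift of the unit normal to its level sets.

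Let $\widetilde P=P\times T^*C^\infty(\Sigma)$. Its points are $(h,\pi,\tau,p)$, where $p$ is a density, and its symplectic form is $\widetilde\omega=\delta\int(\pi^{ij}\delta h_{ij}+p\,\delta\tau)$. Put $\widetilde{\mathcal H}=\mathcal H+p$ and $\widetilde{\mathcal M}=\mathcal M+p\,d\tau$, and define
$$m(\eta)=\int\big(f\widetilde{\mathcal H}+Y^i\widetilde{\mathcal M}_i\big)=H(\hat\eta)+\int p\,(f+Y\tau).\tag{7}$$
Let $\mathsf E_f$ and $\mathsf L_Y$ be the hamiltonian vector fields of $m(f,0)$ and $m(0,Y)$.

The field $\mathsf L_Y$ acts as $-L_Y$ on $h,\pi,\tau,p$, and hence on every tensor density built naturally from them. Since $u$ does not depend on $\pi$ or $p$, (2) gives
$$\mathsf E_f\tau=-f,\qquad \mathsf E_fh=fW\kappa+L_{fv}h=f\kappa'+df\otimes d\tau+d\tau\otimes df,\tag{8}$$
where $\kappa'=W\kappa+L_vh$ does not depend on $f$.

**Lemma 2.** $[fu,gu]_h+g\,\mathsf E_fu-f\,\mathsf E_gu=0$.

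*Proof.* Write $\equiv$ for equality modulo terms of the form $f\cdot(\text{a quantity independent of }f)$. Such terms cancel in $g\,\mathsf E_fu-f\,\mathsf E_gu$.

From (8), $v=h^{-1}d\tau$ and $W^2=1+h^{-1}(d\tau,d\tau)$, we get
$$\mathsf E_fv\equiv-|v|^2\nabla f-v(f)\,v-\nabla f=-W^2\nabla f-v(f)\,v,$$
$$\mathsf E_f(W^2)\equiv-2|v|^2v(f)-2v(f)=-2W^2v(f).$$
Hence $\mathsf E_fu\equiv(-Wv(f),\ W^2\nabla f+v(f)v)$. With $\alpha=f\,dg-g\,df$, it follows that
$$g\,\mathsf E_fu-f\,\mathsf E_gu=\big(W\alpha(v),\ -W^2\alpha^\sharp-\alpha(v)v\big).$$
On the other hand, (1) gives $[fu,gu]_h=\big(-W\alpha(v),\ \alpha(v)v+W^2\alpha^\sharp\big)$. ∎

**Lemma 3.** $\{m(\eta),m(\zeta)\}=m([\eta,\zeta])$ *for all $\eta,\zeta\in\mathfrak g$.*

*Proof.* If $\eta=(0,Y)$, then $\mathsf L_Y$ acts as $-L_Y$ on $\widetilde{\mathcal H}$ and $\widetilde{\mathcal M}$. The claim follows by integration by parts.

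It remains to treat $(f,0)$ and $(g,0)$. By the chain rule,
$$\delta m(f,0)=\delta H(a)\big|_{a=fu}+\int f\,\delta p+H(f\,\delta u).$$
The last term involves only $\delta h$ and $\delta\tau$, so two terms of this kind have zero Poisson pairing. Therefore
$$\{m(f,0),m(g,0)\}=H\big([fu,gu]_h+g\,\mathsf E_fu-f\,\mathsf E_gu\big),$$
which vanishes by Lemma 2. ∎

**The algebroid.** By Lemma 3, $(f,Y)\mapsto\mathsf E_f+\mathsf L_Y$ is an action of $\mathfrak g$ on $\widetilde P$. By (7), its $(h,\pi,\tau)$-components do not depend on $p$, so it descends to $B_1$. Transport the action algebroid $B_1\times\mathfrak g$ to $B_1\times\mathcal V$ by $\eta\mapsto\hat\eta$. This gives a Lie algebroid with $\rho(\hat\eta)=\mathsf E_f+\mathsf L_Y$.

**The bracket.** The transported bracket and the formula in (E1) have the same derivative terms, so they differ by a tensor. It suffices to compare them on the sections $\hat\eta$.

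For $(f,0)$ and $(g,0)$, the formula in (E1) gives zero, by Lemma 2. For $\eta=(0,Y)$ and $\zeta=(g,Z)$, it gives
$$L_Y\hat\zeta+\mathsf L_Y\hat\zeta=L_Y\big(gu+(0,Z)\big)-gL_Yu=(Yg)u+(0,[Y,Z]).$$
In both cases the result is $\widehat{[\eta,\zeta]}$. So (E1) holds.

**The anchor.** The $h$- and $\tau$-components in (3) follow from (6) and (8). The $\pi$-component is $\delta H(\hat\eta)/\delta h$. This equals $\mathsf X_a\pi$ at $a=\hat\eta$, plus the contribution of the $h$-dependence of $u$:
$$f\Big(\mathcal C\frac{\partial W}{\partial h_{ij}}-\mathcal M_k\frac{\partial v^k}{\partial h_{ij}}\Big)=f\Big(-\frac{\mathcal C\,v^iv^j}{2W}+\frac{v^i\mathcal M^j+v^j\mathcal M^i}2\Big).$$
Putting $f=N/W$ gives (3), and hence (E2).

**Conditions (H2) and (H3).** Define a connection by $D_w\hat\eta=\partial_{\dot\tau}\hat\eta$. Here $\dot\tau$ is the $\tau$-component of $w$, and the derivative is taken at fixed $h$.

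The $P$-component of $\rho(\hat\eta)$ is the hamiltonian vector field of $H(\hat\eta)$ at fixed $\tau$. Hence
$$\iota_{\rho\hat\eta}\,\mathrm{pr}^*\omega=\delta(H(\hat\eta))-H(D\hat\eta),$$
which is (H2).

By (7), $m(\zeta)=H(\hat\zeta)-\int p\,\rho(\hat\zeta)\tau$. At $p=0$ we also have $\mathsf X_{m(\eta)}p=\delta H(\hat\eta)/\delta\tau$. So Lemma 3 at $p=0$ says
$$\rho(\hat\eta)H(\hat\zeta)-H(D_{\rho\hat\zeta}\hat\eta)=H([\![\hat\eta,\hat\zeta]\!]).$$
This is (4). Both conditions are tensorial, so they hold for all sections. ∎

## 4. Proof of Theorem B

The map $m$ is an equivariant momentum map on $\widetilde P$, but its zero set contains non-vacuum data, with $p\ne0$. We will replace $p$, equivariantly, by an expression linear in the constraints.

**Lemma 4.** *On $\widetilde P$,*
$$\mathsf E_fq=f\kappa',\qquad \mathsf E_fJ=0,\qquad \mathsf E_fp=\partial_i\big(f\,q^{ij}J_j\big),$$
*where $q^{ij}$ denotes the inverse of $q$.*

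*Proof.* The first identity is immediate from (8).

By Lemma 3, $\mathsf E_f\widetilde{\mathcal H}=0$ and $\mathsf E_f\,m(0,Y)=-m(Yf,0)$. The latter says that $\mathsf E_f\widetilde{\mathcal M}=-\widetilde{\mathcal H}\,df$. Since $J=\widetilde{\mathcal M}-\widetilde{\mathcal H}\,d\tau$ and $\mathsf E_f\tau=-f$, we get $\mathsf E_fJ=0$.

Finally, $\mathsf E_fp=\frac{\delta}{\delta\tau}\int f\mathcal H=\partial_i(f\mathcal Q^i)$, where $\mathcal Q^i=\mathcal M^i-\mathcal Cv^i/W$. We compute
$$q_{ij}\mathcal Q^j=\mathcal M_i+\Big(v^j\mathcal M_j-\frac{1+|v|^2}{W}\,\mathcal C\Big)\partial_i\tau=J_i .\qquad∎$$

**The action on $B$.** Extend the vector fields from $B_1$ to $B$ by
$$\mathsf E_fS=-fq^{-1},\qquad \mathsf L_YS=-L_YS .$$
The commutation relations need only be checked on $S$. By Lemma 4, $\mathsf E_f\mathsf E_gS=fg\,q^{-1}\kappa'q^{-1}$. This is symmetric in $f$ and $g$, so $[\mathsf E_f,\mathsf E_g]S=0$. Also,
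$$[\mathsf L_Y,\mathsf E_f]S=fL_Yq^{-1}-L_Y(fq^{-1})=\mathsf E_{Yf}S,$$
$$[\mathsf L_Y,\mathsf L_Z]S=(L_ZL_Y-L_YL_Z)S=\mathsf L_{[Y,Z]}S .$$
So $\mathfrak g$ acts on $B$. The sections $\hat\eta$ do not depend on $S$, so the argument of Section 3 again gives an Einstein algebroid. By (6), it has the stated anchor.

**The hamiltonian structure.** Define $\Phi:B\to\widetilde P$ by keeping $(h,\pi,\tau)$ and setting
$$p=-\partial_i(S^{ij}J_j).\tag{9}$$
This is the divergence of a natural vector density, so $\Phi$ intertwines the fields $\mathsf L_Y$. By Lemma 4,
$$\mathsf E_f\big(-\partial_i(S^{ij}J_j)\big)=\partial_i(fq^{ij}J_j)=\Phi^*(\mathsf E_fp).$$
Thus $\Phi$ is $\mathfrak g$-equivariant.

Put $\Omega=\Phi^*\widetilde\omega$ and $\mu(\hat\eta)=\Phi^*m(\eta)$. Integration by parts and the identity $f+Y\tau=NW+X\tau$ give the formulas in the theorem. The form $\Omega$ is closed. Equivariance of $\Phi$ and Lemma 3 give
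$$\iota_{\rho\hat\eta}\Omega=\delta(\mu(\hat\eta)),\qquad \rho(\hat\eta)\mu(\hat\zeta)=\mu([\![\hat\eta,\hat\zeta]\!]).$$
Let $D$ be the flat connection with $D\hat\eta=0$ for all $\eta\in\mathfrak g$. The first identity gives (H1) and (H2). The second is (4), which gives (H3).

**The zero locus.** In the frame $\hat\eta$, the densities of $\mu$ are $\widetilde{\mathcal H}$ and $\widetilde{\mathcal M}$, with $p$ given by (9). They are obtained from $(\mathcal C,\mathcal M)$ by a linear differential operator whose coefficients depend on $(h,\tau,S)$. Its inverse is given by the successive formulas
$$J=\widetilde{\mathcal M}-\widetilde{\mathcal H}\,d\tau,\qquad p=-\partial_i(S^{ij}J_j),\qquad \mathcal M=\widetilde{\mathcal M}-p\,d\tau,\qquad \mathcal C=\frac{\widetilde{\mathcal H}-p+v^i\mathcal M_i}{W}.$$
Hence $\mu^{-1}(0)=C\times F$.

Finally, $\Omega-\mathrm{pr}^*\omega=\delta\int p\,\delta\tau$. The density $p$ vanishes on $\{S=0\}$ and on $C\times F$, and $\delta\tau$ vanishes on each slice. This proves the remaining assertions. At singular points of $C\times F$, pullback is understood along smooth families in $C\times F$. ∎

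## 5. An obstruction from the Poincaré algebra

Let $U\subset\mathbb R^d$ be a ball about $0$, and let $\mathcal V(U)=C^\infty(U)\oplus\mathfrak X(U)$. Write $[\,,]_0$ for (1) with the euclidean metric. The elements
$$t=(1,0),\quad b_i=(x^i,0),\quad e_i=(0,\partial_i),\quad r_{ij}=(0,x^i\partial_j-x^j\partial_i)$$
span a copy $\mathfrak p$ of the Poincaré algebra under $[\,,]_0$. The $e_i$ commute with each other, and $t$ commutes with all $e_i$ and $r_{ij}$. Further,
$$[e_i,b_j]=\delta_{ij}t,\quad [t,b_i]=e_i,\quad [r_{ij},e_k]=\delta_{jk}e_i-\delta_{ik}e_j,\quad [r_{ij},b_k]=\delta_{jk}b_i-\delta_{ik}b_j .$$

**Proposition 5.** *There is no representation $k\mapsto R_k$ of $\mathfrak p$ by real linear differential operators on $\mathcal V(U)$ such that*

* *(i) $R_kl=[k,l]$ for all $k,l\in\mathfrak p$;*
* *(ii) $R_{(0,X)}(N,0)=(XN,0)$ for all $(0,X)\in\mathfrak p$ and $N\in C^\infty(U)$.*

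The idea is that a relativistic mode needs two Cauchy data, and $d+1$ functions do not leave room for this.

*Proof.* Suppose that $R$ exists. It extends to distributions.

*Step 1: a module of rank at most $d+1$.* Call a linear differential operator $\phi:C^\infty(U)\to\mathcal V(U)$ an *intertwiner* if $R_{e_i}\phi=\phi\,\partial_i$ for all $i$. By (ii), $\phi_0:N\mapsto(N,0)$ is an intertwiner. If $\phi$ is an intertwiner and $k\in\mathfrak p$, then so is
$$\phi^k=R_k\phi-\sum_jR_{[e_j,k]}\,\phi\circ x^j .$$
This follows from $\partial_i\circ x^j=x^j\partial_i+\delta_{ij}$ and the fact that $[e_j,k]$ commutes with every $e_i$.

Let $\delta_0$ be the Dirac distribution at $0$, and put $\mathcal W=\{\phi\delta_0:\phi\text{ an intertwiner}\}$. Since $R_k\phi\delta_0=\phi^k\delta_0$, this is a $\mathfrak p$-module. In particular it is a module over $\mathbb R[\xi_1,\dots,\xi_d]$, with $\xi_i$ acting as $R_{e_i}$. For a polynomial $g$ we have $g(\xi)\phi\delta_0=\phi\,g(\partial)\delta_0$.

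We claim:

$(*)$ *If $g\ne0$ and $g(\xi)\phi\delta_0=0$, then the coefficients of $\phi$ vanish to infinite order at $0$.*

Indeed, applying the operators $R_{e_i}$ shows that $\phi\,g(\partial)$ kills every derivative of $\delta_0$. So its formal adjoint sends every smooth section to a function that is flat at $0$. Hence the coefficients of the adjoint, and therefore those of $\phi\,g(\partial)$, are flat at $0$. The full symbol of $\phi\,g(\partial)$ is that of $\phi$ multiplied by $g$, and $(*)$ follows.

By $(*)$, $\mathcal W$ is torsion-free. Suppose that $\phi_1\delta_0,\dots,\phi_r\delta_0$ are independent over $\mathbb R[\xi]$, and that the $\phi_j$ have order at most $n_0$. Multiplying by polynomials of degree at most $n$ gives distributions supported at $0$ of order at most $n+n_0$. Hence
$$r\binom{n+d}{d}\le(d+1)\binom{n+n_0+d}{d}$$
for all $n$, and so $r\le d+1$.

Put $\mathbb K=\mathbb R(\xi)$. We have shown that $\mathcal W$ embeds in $\mathcal L=\mathbb K\otimes_{\mathbb R[\xi]}\mathcal W$, and that $\dim_{\mathbb K}\mathcal L\le d+1$.

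*Step 2: the dispersion relation.* The element $t$ acts on $\mathcal L$ by a $\mathbb K$-linear map $E$. For polynomials $g$ we have
$$b_i(gw)=g\,b_iw-(\partial_{\xi_i}g)\,Ew,$$
and the same formula extends $b_i$ to $\mathcal L$. In a basis of $\mathcal L$ we therefore have $b_i=A_i-E\,\partial_{\xi_i}$, with $A_i$ a matrix over $\mathbb K$. The relation $[t,b_i]=e_i$ becomes
$$E\,(\partial_{\xi_i}E)+[E,A_i]=\xi_i .$$
Put $G=E^2-|\xi|^2$. For $n\ge1$,
$$\partial_{\xi_i}\operatorname{tr}G^n=2n\operatorname{tr}\big(G^{n-1}(E\,\partial_{\xi_i}E-\xi_i)\big)=-2n\operatorname{tr}\big(G^{n-1}[E,A_i]\big)=0 .$$
So the characteristic polynomial of $G$ has constant coefficients. Every eigenvalue $\lambda$ of $E$, in an algebraic closure of $\mathbb C(\xi)$, therefore satisfies
$$\lambda^2=|\xi|^2+c\quad\text{for some }c\in\mathbb C.\tag{10}$$
The polynomial $|\xi|^2+c$ is not a square in $\mathbb C(\xi)$. Hence $E$ has no eigenvalue in $\mathbb K$.

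*Step 3: the transverse modes.* Define
$$Z_{ijk}=\xi_ir_{jk}+\xi_jr_{ki}+\xi_kr_{ij}.$$
The commutation relations show that $Z_{ijk}$ commutes with $t$ and with every $\xi_l$. So it acts $\mathbb K$-linearly on $\mathcal L$ and commutes with $E$.

Put $w_0=\phi_0\delta_0$ and $w_i=b_iw_0$. By (ii), $r_{ij}w_0=0$. Hence $r_{ij}w_k=\delta_{jk}w_i-\delta_{ik}w_j$. The space $\mathcal S=\mathbb Kw_0+\mathbb KEw_0$ is killed by every $Z_{ijk}$. It has dimension $2$, by Step 2.

Let $\epsilon_i$ be the standard basis of $\mathbb K^d$, and let $\xi^\perp=\{y:y\cdot\xi=0\}$. Identify $y\wedge y'$ with the skew map $y''\mapsto(y'\cdot y'')y-(y\cdot y'')y'$. Define
$$\sigma:\xi^\perp\to\mathcal L,\qquad \sigma(y)=\sum_iy_iw_i .$$
Then $Z_{ijk}\sigma=\sigma z_{ijk}$, where $z_{ijk}=\iota_\xi(\epsilon_i\wedge\epsilon_j\wedge\epsilon_k)$. The $z_{ijk}$ span $\Lambda^2\xi^\perp=\mathfrak{so}(\xi^\perp)$. Since $y\cdot y\neq0$ for every nonzero $y\in\mathbb K^d$, this algebra acts irreducibly on $\xi^\perp$ and has no nonzero invariant vector there.

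The map $\sigma$ is not zero. To see this, note that $\xi_1w_2-\xi_2w_1=\psi\delta_0$ for the intertwiner $\psi=\phi_0^{b_2}\partial_1-\phi_0^{b_1}\partial_2$. By (i),
$$\psi(x^1)=\phi_0^{b_2}(1)=R_{b_2}t-R_tb_2=-2e_2 .$$
This does not vanish at $0$, so $\psi\delta_0\ne0$ by $(*)$.

By irreducibility, $\sigma$ is injective. Its image $\mathcal T$ has dimension $d-1$ and meets $\mathcal S$ trivially. Step 1 now forces $\mathcal L=\mathcal S\oplus\mathcal T$. It follows that $\mathcal T=\sum Z_{ijk}\mathcal L$, so $\mathcal T$ is $E$-invariant. Thus $E$ induces an endomorphism of $\xi^\perp$ commuting with $\mathfrak{so}(\xi^\perp)$.

*Step 4: the contradiction.* Suppose $d\ge4$. The endomorphism preserves the image of each $y\wedge y'$. So it preserves every plane in $\xi^\perp$, and hence every line. It is therefore a scalar in $\mathbb K$, contradicting Step 2.

Suppose $d=3$. Then the endomorphism is $\alpha+\beta z_{123}$ with $\alpha,\beta\in\mathbb K$, and $\beta\neq0$ by Step 2. On $\xi^\perp$ we have $z_{123}^2=-|\xi|^2$. So $E$ has an eigenvalue $\alpha+\beta s$, where $s^2=-|\xi|^2$ and $s\notin\mathbb C(\xi)$. Equation (10) forces $\alpha=0$, and then $-\beta^2|\xi|^2=|\xi|^2+c$. This is impossible for large real $\xi$. ∎

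## 6. Proof of Theorem C

Fix an Einstein algebroid. We show that the failure of any part of Theorem C produces a representation forbidden by Proposition 5.

### 6.1 Linearization at a locally flat datum

The Jacobi identity for the constant sections $(0,X)$, $(N,0)$ and $(M,0)$ reads
$$\big(\rho(0,X)h^{-1}+L_Xh^{-1}\big)(N\,dM-M\,dN)=0 .$$
Hence $\rho(0,X)h=-L_Xh=\mathsf X_{(0,X)}h$. We may therefore delete the $h$-component of $V((0,X),\cdot)$ without changing $\rho_0$. We do so.

Choose a coordinate ball $U$ whose closure lies in a chart. Choose $z_0\in P$ with $h_{ij}=\delta_{ij}$ and $\pi=0$ on $U$. The constraints need not hold outside $U$. Extend the elements of $\mathfrak p$ smoothly to $\Sigma$.

On $U$, let $\Lambda$ be the linearization of $\mathbf H$ at $z_0$. Its formal adjoint is
$$\Lambda^*(N,X)=\big(\delta_{ij}\Delta N-\partial_i\partial_jN,\ \ \partial_iX_j+\partial_jX_i\big).$$
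The two entries pair with variations of $h$ and of $\pi$, respectively. Thus $\ker\Lambda^*=\mathfrak p$. In particular, for $k\in\mathfrak p$, the value of $\rho_0(k)$ at $z_0$ vanishes on $U$.

Let $V_a$ be the operator $V(a,\cdot)$ at $z_0$. Define differential operators on $\mathcal V(U)$ by
$$R_ab=[a,b]_0+V_a^*\Lambda^*b .$$
Then
$$R_al=[a,l]_0\qquad\text{for all }a\in\mathcal V(U),\ l\in\mathfrak p.\tag{11}$$
Moreover, $\Lambda^*(N,0)$ pairs only with variations of $h$, and $V_{(0,X)}$ has no $h$-component. So $R$ satisfies conditions (i) and (ii) of Proposition 5. Consequently,
$$\text{the identity }[R_k,R_l]=R_{[k,l]}\text{ fails for some }k,l\in\mathfrak p.\tag{12}$$

For functions on $P$, write $G\sim G'$ if they have the same value and the same differential at $z_0$. Let $b\in\mathcal V$ have compact support in $U$. We record four facts.

**(a)** *If $H(b)\sim0$, then $b=0$.* Indeed, $b\in\ker\Lambda^*=\mathfrak p$, and $b$ has compact support.

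**(b)** *If $c:P\to\mathcal V$ is smooth and its values are supported in $\operatorname{supp}b$, then $H(c)\sim H(c(z_0))$.* This holds because $\mathbf H(z_0)=0$ on $U$.

**(c)** *For constant $a$, $\rho_0(a)H(b)\sim H(R_ab)$.* By (E2),
$$\rho_0(a)H(b)=H([a,b]_h)+\delta H(b)\big(V(a,\mathbf H)\big).$$
Apply (b) to the first term. The second vanishes at $z_0$, and its differential there is $w\mapsto\int\langle\Lambda^*b,V_a\Lambda w\rangle$. This is the differential of $H(V_a^*\Lambda^*b)$.

**(d)** *For $k,l\in\mathfrak p$, $\rho_0(k)\rho_0(l)H(b)\sim H(R_kR_lb)$.* Put $G=\rho_0(l)H(b)-H(R_lb)$. By locality, the variational derivative of $G$ is always supported in $\operatorname{supp}b$. By (c), it vanishes at $z_0$. The function $\rho_0(k)G$ is the integral of its pairing with $\rho_0(k)$, and at $z_0$ both factors vanish on $U$. So $\rho_0(k)G\sim0$. Now apply (c) to $R_lb$.

**Lemma 6.** *It is impossible that for all $k,l\in\mathfrak p$ there is a smooth map $c:P\to\mathcal V$ with $[\rho_0k,\rho_0l]=\rho_0(c)$.*

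*Proof.* Suppose that such maps exist. Fix $k,l$, put $c_0=c(z_0)$, and apply both sides to $H(b)$.

By (c), the function $\rho_0(a)H(b)$ vanishes at $z_0$ for every $a$. Hence
$$\rho_0(c)H(b)\sim\rho_0(c_0)H(b)\sim H(R_{c_0}b).$$
By (d) and (a), $[R_k,R_l]b=R_{c_0}b$ for all compactly supported $b$. Therefore $[R_k,R_l]=R_{c_0}$ as differential operators on $U$.

Apply this identity to elements of $\mathfrak p$ and use (11). We find that $c_0|_U-[k,l]$ has zero bracket with all of $\mathfrak p$. Bracketing with the $e_i$ shows that it is constant. Bracketing with the $b_i$ then shows that it is zero. So $[R_k,R_l]=R_{[k,l]}$ for all $k,l$, contradicting (12). ∎

### 6.2 The three assertions

**Part 1.** If $F=0$, then $[\rho_0k,\rho_0l]=\rho_0([k,l]_h)$. This contradicts Lemma 6.

**Part 2.** Suppose that (H1) holds for $\mathrm{pr}^*\omega$. For a constant section $a$, write $\rho(a)=(\bar\rho(a),y_a)$ according to $B=P\times F$.

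Evaluate (H1) on a constant vector field $y\in F$ and a constant vector field $w$ tangent to $P$. This gives $\omega(\partial_y\bar\rho(a),w)=\omega(\bar\rho(D_ya),w)$. Since $\omega$ is weakly nondegenerate,
$$\partial_y\bar\rho(a)=\bar\rho(D_ya).$$
Along $P\times\{0\}$, the $P$-component of $[\rho k,\rho l]=\rho([k,l]_h)$ is
$$[\rho_0k,\rho_0l]+\partial_{y_k}\bar\rho(l)-\partial_{y_l}\bar\rho(k)=\rho_0([k,l]_h).$$
Hence $[\rho_0k,\rho_0l]=\rho_0\big([k,l]_h-D_{y_k}l+D_{y_l}k\big)$. This again contradicts Lemma 6.

**Part 3.** Suppose that (H1)–(H3) hold with $\mu=H$ and a local connection. Restrict (4) to $P\times\{0\}$, for constant $a,b$ with $b$ compactly supported in $U$. By (a)–(c),
$$[a,b]_0+D_{\rho b}a=R_ab\quad\text{at }(z_0,0).$$
By locality, this holds on $U$ for all $b$. So the value $T_0$ of $T$ at $(z_0,0)$ is given on $U$ by
$$T_0(a,b)=R_ab-R_ba-[a,b]_0 .$$
By (11), $T_0(k,b)=R_kb$ and $T_0(k,l)=[k,l]$ for $k,l\in\mathfrak p$.

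Now apply (5) to $k$, $l$ and a compactly supported $b$. By (a) and (b), the cyclic sum of $T_0(T_0(k,l),b)$ vanishes. That is,
$$R_{[k,l]}b-R_kR_lb+R_lR_kb=0 .$$
This contradicts (12), and Theorem C is proved. ∎

## 7. Remarks

**Scope.** The proofs of Theorems A and B use only the bracket relations (1), formula (2), and the naturality of the constraints. They therefore hold unchanged with a cosmological constant. They take the bracket relations as input, so they are not a new derivation of those relations. Theorem C concerns local anchors. We do not claim that the number of auxiliary fields in Theorem B is minimal.

**Nilpotent extensions.** Our extension is not infinitesimal, and nilpotent variables offer no way around Theorem C(1) when anchors act by derivations. If $x^n=0$ and $\partial$ is a derivation, then $0=\partial^n(x^n)\equiv n!\,(\partial x)^n$ modulo $x$. So derivations preserve nilpotents and descend to the reduced base. In [BSW], the anchor formula sends a nilpotent variable to a constraint plus nilpotent terms. That construction should therefore be read in its differential graded form, where these variables annihilate the lapse ghost. Our proofs do not depend on it.
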